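# Chiral Ladders and the Edges of Arbitrary Chern Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge states of the Hofstadter model are exact repetitions of the eigenstates of a finite ladder. The extensions of this correspondence found so far all require specially structured hopping. Here we show that an arbitrarily small perturbation removes this requirement. We prove three results: i) every straight edge of every finite-range periodic lattice model is arbitrarily close in norm to a finite-range model whose edge states are all exact ladder modes, in a basis of compactly supported orbitals; ii) in the bulk, ladders that span $M$ columns and are joined by single chains achieve an error arbitrarily close to $\pi v/2M$, where $v$ bounds the transverse velocity, and this constant is optimal; and iii) the perturbation cannot be dropped, since there is a two-band Chern insulator whose edge band belongs to no ladder. The structure of the Hofstadter model is thus an approximate normal form for two-dimensional band Hamiltonians and their edges.

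---

Ladders pierced by a magnetic flux have become a standard way of bringing quantum Hall edge physics into cold-atom experiments [1,2]. Their relation to two dimensions is sometimes exact. Hügel and Paredes [3] showed that the edge states of the Hofstadter model at flux $2\pi p/n$ are geometric repetitions of the eigenstates of an $(n-1)$-leg ladder, a structure that also underlies Hatsugai's proof of the bulk-edge correspondence [4]. Exact edge solutions are also known for inter-cell hopping of rank one [5], for lattices designed to produce destructive interference [6], and for Dirac Hamiltonians with nearest-layer hopping [7]. Most recently, Iakoub, Levasseur and MacKenzie [8] gave a rank criterion for ladder-like edge states when the hopping across the boundary is between nearest neighbours, and left longer ranges open. All of these results constrain the couplings and the termination. A general edge state is a superposition of several evanescent waves [9] and need not have any nodes. Coupled wires can represent every Chern phase [10], but representing a phase does not reproduce the spectrum of a given Hamiltonian.

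In this work we prove that, after a local change of basis, the exact ladder correspondence holds on a norm-dense set of all edges. The number of orbitals, the hopping range, the Chern numbers and the termination are arbitrary, and the approximation holds at all energies. We also find the optimal accuracy in the bulk and show that "dense" cannot be replaced by "all". The proof combines the inverse spectral theory of periodic Jacobi matrices [11] with ideas from the approximate diagonalization of matrix functions [12] and the index of a pair of projections [13].

***The ladder array.*** Consider chains $\alpha\in\mathbb Z$ running along $y$, each coupled only to its two neighbours. At momentum $\kappa$ along the chains,

$$
(J\psi)_\alpha=t_\alpha(\kappa)\psi_{\alpha+1}+t_{\alpha-1}(\kappa)\psi_{\alpha-1}+d_\alpha(\kappa)\psi_\alpha . \tag{1}
$$

The real functions $d_\alpha$ and $t_\alpha>0$ have period $n\ge2$ in $\alpha$. We call $J$ a *ladder array*. It has finite range when these functions are trigonometric polynomials. The chains $1,\dots,n-1$ form the ladder $L$, and the chains $\alpha\in n\mathbb Z$ are the *links*. The Hofstadter model is the case $t_\alpha=t'$, $d_\alpha=2t\cos(\kappa+\alpha\phi)$.

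Let $J^+$ be the restriction of $J$ to $\alpha\ge1$. Its normalizable eigenstates at fixed $\kappa$ are exactly

$$
\psi_{ln+\alpha}=\Lambda^l u_\alpha\quad(1\le\alpha<n),\qquad \psi_{ln}=0,\qquad \Lambda=-\frac{t_{n-1}u_{n-1}}{t_nu_1}, \tag{2}
$$

where $Lu=\mu u$ and $|\Lambda|<1$. The energy is $\mu$. Indeed, the transfer matrix over one period has determinant one, so a decaying solution is an eigenvector of it. Then $\psi_0=0$ forces $\psi_n=0$, and the equation on the link fixes $\Lambda$. Conversely, (2) solves every equation. This is the correspondence of Refs. [3,4].

***Ladder modes and the edges of a general insulator.*** Let $H$ be any finite-range, translation-invariant, single-particle Hamiltonian on $\mathbb Z^2$ with $N$ orbitals per cell. Other lattices, rational fluxes and edges of rational slope are covered by the choice of cell. Let $H(q,k)$ be the Bloch matrix, with $q$ along $x$ and $k$ along $y$, and put $v=\max\|\partial_qH\|$.

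An *edge* $H^+$ is the restriction of $H$ to $x\ge0$, possibly with finitely many extra chains attached. It may include any finite-range Hermitian term that is invariant along $y$ and confined to finitely many columns.

A *circuit* is a finite product of layers, each of which applies two-site unitaries to disjoint pairs of sites at bounded distance. Layers are invariant along $y$, and periodic in $x$ away from the edge. A circuit is thus a change to another orthonormal basis of compactly supported orbitals.

Fix $\delta>0$ and an integer $M$ with $n=MN\ge2$.

**Theorem 1 (edge).** *For every edge $H^+$ and every $R$ there exist an integer $m$, a finite-range ladder array $J$ with $n-1$ legs and $m$ rungs per lattice constant, a finite set $D$ of decoupled finite-range chains, and a circuit $U$, such that*

$$
H'=U(D\oplus J^+)U^\dagger\qquad\text{obeys}\qquad \|H^+-H'\|\le\frac{\pi v}{2M}+\delta . \tag{3}
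$$

*On states supported in the first $R$ columns, $H^+-H'$ has norm at most $\delta$.*

Here $D$ occupies the orbitals closest to the edge. One period of $J$ has $mn$ sites per lattice constant, which we identify with the orbitals of $mM$ columns. So $H'$ is a finite-range model on the original lattice, and we know *all* of its edge states. In the new basis they are the modes of $D$, which carry no net chirality, and the repeated ladder modes (2).

**Theorem 2 (bulk).** *There exist a finite-range ladder array $J$ with $n-1$ legs and one rung per lattice constant, and a circuit $U$, both periodic under the $M\times1$ supercell, such that*

$$
\|H-UJU^\dagger\|\le\frac{\pi v}{2M}+\delta . \tag{4}
$$

*The constant $\pi/2$ cannot be lowered.*

**Theorem 3.** *There is a two-band Chern insulator with a chiral edge band that is not a band of any finite ladder, even one with exponentially decaying hopping.*

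In the proofs we allow errors $O(\delta)$ and rescale $\delta$ at the end. We first work with continuous functions of momentum, and make the range finite in a last step.

***Topological ingredients.*** We use three standard facts.

(a) Complex vector bundles on the two-torus are classified by rank and Chern number. In particular, they are sums of line bundles.

(b) Let $\theta$ be the supercell momentum along $x$. A norm-continuous periodic family $A(k)$ on the half-line has the continuous *symbol* $h(\theta,k)$ if it differs by compact operators from the half-line restriction of the operator with Bloch matrix $h$. Symbols respect products and continuous functions of Hermitian operators, and they determine the essential spectrum. If $h$ is invertible, the Fredholm index of $A(k)$ is minus the winding number of $\det h$ in $\theta$ [14]. If $A$ is Hermitian and $h$ has a gap, possibly $k$-dependent, then the net number of eigenvalues crossing it upwards per period equals the Chern number of the bands below it, for a fixed orientation [15].

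(c) For projections with $p-p'$ compact, $\operatorname{ind}(p,p')$ denotes the Fredholm index of $p'p:\operatorname{ran}p\to\operatorname{ran}p'$. It is constant under continuous deformations, additive under orthogonal sums, and obeys $\operatorname{ind}(p,p'')=\operatorname{ind}(p,p')+\operatorname{ind}(p',p'')$. For finite ranks it is their difference [13].

We also need that *every continuous special unitary matrix $V(\theta,k)$ is a norm limit of circuits*. Special unitary groups are 2-connected, so $V$ is homotopic to the identity. It is therefore a finite product of factors $e^{ih}$, with $h$ continuous, Hermitian and traceless. Approximate each $h$ by a trigonometric polynomial. This is a sum of terms

$$
c\,e^{i(l\theta+l'k)}|\alpha\rangle\langle\beta|+\text{h.c.},\qquad\alpha\ne\beta,
$$

some of them conjugated by a constant rotation of two orbitals to produce the diagonal entries. Each term couples disjoint pairs of sites, so its exponential is a layer. The Trotter formula proves the claim. Restricting each $h$ to $x\ge0$ gives a half-plane unitary $V^+$ with symbol $V$, which is a limit of circuits for the same reason.

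***Designing the ladder.*** We now show that the edge dispersions of a ladder array can be prescribed freely. At fixed momentum this is the classical reconstruction of Ref. [11]. We give it in a form that is explicitly continuous in the momentum.

Let $a_1<\dots<a_n$ be continuous periodic functions of the momentum, and put $\Delta(E)=\prod_j(E-a_j)$. Choose a constant $\gamma>0$ so small that $\{|\Delta|\le2\gamma\}$ always consists of $n$ disjoint intervals $I_j$, each within $\delta$ of $a_j$. Let $G_j$ be the closed gap between $I_j$ and $I_{j+1}$. The real pairs

$$
\{(\mu,\Lambda):\ \mu\in G_j,\ \ \gamma(\Lambda+\Lambda^{-1})=\Delta(\mu)\} \tag{5}
$$

form an oval. It consists of two copies of $G_j$, one with $|\Lambda|\le1$ and one with $|\Lambda|\ge1$, joined at their ends. *Any continuous periodic choice of a point $(\mu_j,\Lambda_j)$ on each oval is realized by an array with bands $I_j$, ladder energies $\mu_j$ and decay factors $\Lambda_j$.*

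To see this, put $\chi(E)=\prod_{j=1}^{n-1}(E-\mu_j)$ and define

$$
L=\operatorname{diag}(\mu_j),\qquad \xi_j=\sqrt{\frac{-\gamma}{\Lambda_j\chi'(\mu_j)}},\qquad \eta_j=-\Lambda_j\xi_j . \tag{6}
$$

The root is real because $\Lambda_j$ has the sign $(-1)^{n-j}$ and $\chi'(\mu_j)$ has the opposite sign. Apply the Gram-Schmidt procedure to $\xi,L\xi,\dots,L^{n-2}\xi$. In the resulting basis $e_\alpha$, the matrix $L$ is tridiagonal with positive hoppings, and $\xi=t_ne_1$ with $t_n>0$. Moreover,

$$
\eta\cdot L^s\xi=\gamma\sum_j\frac{\mu_j^s}{\chi'(\mu_j)}
$$

vanishes for $s<n-2$ and equals $\gamma$ for $s=n-2$. Hence $\eta=t_{n-1}e_{n-1}$ with $t_{n-1}>0$.

We give the link the energy $d_n=\sum a_j-\sum\mu_j$. This defines an array (1), and its decay factors are $-\eta_j/\xi_j=\Lambda_j$. Its Bloch matrix satisfies

$$
\det[E-J(\theta)]=\chi(E)\Big[E-d_n-\sum_j\frac{|\xi_j+e^{i\theta}\eta_j|^2}{E-\mu_j}\Big]=\Delta(E)-2\gamma\cos\theta . \tag{7}
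$$

The last equality holds because the two polynomials share their two leading coefficients and, by (5) and (6), agree at all $n-1$ points $\mu_j$. Thus the bands are the $I_j$. By (2), $J^+$ has an eigenvalue in the open gap $j$ exactly when $|\Lambda_j|<1$, and that eigenvalue is $\mu_j$.

***The bulk.*** We prove Theorem 2 first, since its opening step is also needed at the edge. In the $M\times1$ supercell, the Bloch matrix of $H$ is unitarily equivalent to

$$
\bigoplus_{s=0}^{M-1}H\big((\theta+2\pi s)/M,\,k\big).
$$

Any two values of $\theta$ differ by at most $\pi$ modulo $2\pi$. By Weyl's inequality, each ordered eigenvalue therefore varies by at most $\pi v/M$ at fixed $k$.

Hermitian matrices with a repeated eigenvalue form a finite union of manifolds of codimension at least three [16]. By Sard's theorem, adding almost any constant Hermitian matrix removes all degeneracies on the two-dimensional zone. We add one of norm below $\delta$.

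Let $P_j(\theta,k)$ be the resulting rank-one band projectors, and let $a_j(k)$ be the midpoint of the range of band $j$ at fixed $k$. The $a_j$ are continuous and strictly ordered, and

$$
H_0=\sum_{j=1}^n a_j(k)P_j(\theta,k)\qquad\text{obeys}\qquad\|H-H_0\|\le\frac{\pi v}{2M}+2\delta . \tag{8}
$$

Let $C_j$ be the total Chern number of $P_1,\dots,P_j$. Design an array with these $a_j$, and let $(\mu_j,\Lambda_j)$ wind around its oval so that it crosses the gap upwards a net $C_j$ times on the half $|\Lambda|\le1$. By (b), band $j$ of $J$ has the same Chern number as $P_j$. By (a), a continuous unitary $V(\theta,k)$ maps every band of $J$ onto the corresponding band of $H_0$. A phase on one band makes $\det V=1$.

Now $\|H_0-VJV^\dagger\|\le\delta$. Approximating $V$ by a circuit, and $d_\alpha,t_\alpha$ by trigonometric polynomials, gives (4).

For optimality, take two copies of the Qi-Wu-Zhang model [17],

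$$
\sin q\,\sigma_x+\sin k\,\sigma_y+(1-\cos q-\cos k)\sigma_z ,
$$

for which $v=1$. At $k=\pi$ the upper band is $\sqrt{5-4\cos q}$. It is even, increases on $[0,\pi]$, and reaches its maximal slope $1$ at $q=\pi/3$. After folding there are thus two identical consecutive bands $\lambda_j=\lambda_{j+1}$ of width $(\pi/M)[1-O(M^{-2})]$.

The bands $\lambda'_j$ of a ladder array never overlap. The ladder is a $\theta$-independent principal submatrix, so interlacing gives $\lambda'_j(\theta)\le\mu_j\le\lambda'_{j+1}(\theta')$ for all $\theta,\theta'$. If $\|H-UJU^\dagger\|=\varepsilon$ and $U$ has the supercell periodicity, Weyl's inequality then yields

$$
\max_\theta\lambda_j-\varepsilon\le\min_\theta\lambda_{j+1}+\varepsilon .
$$

Hence $\varepsilon\ge(\pi v/2M)[1-O(M^{-2})]$, which completes the proof of Theorem 2.

***The edge.*** To prove Theorem 1 we copy the edge spectrum into a ladder and then construct the unitary. The second task relies on the following statement.

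**Lemma.** *Let $A(k)$ and $B(k)$ be norm-continuous periodic Hermitian families, with finite spectra and with $A-B$ compact. Suppose that $\operatorname{ind}(1_{A<E},1_{B<E})=0$ for every $k$ and every $E$ outside both spectra. Then there is a continuous periodic unitary $W(k)$, with $W-1$ compact, such that $\|A-WBW^\dagger\|\le\delta$.*

*Proof.* At fixed $k$, the eigenprojections $p_e$ of $A$ and $p'_e$ of $B$ differ by compact operators and have relative index zero. The map $p_ep'_e:\operatorname{ran}p'_e\to\operatorname{ran}p_e$ is therefore a compact perturbation of a unitary. The sum of these unitaries is an exact intertwiner at that $k$, and it differs from $1$ by a compact operator.

Divide the circle into arcs so short that, on each, both spectra stay in fixed disjoint intervals of length at most $\delta$. Let $p_e(k)$ and $p'_e(k)$ now denote the continuous spectral projections of these intervals. Choose exact intertwiners at the ends of the arcs. It suffices to join them by unitaries that map each $p'_e(k)$ to $p_e(k)$, since any such unitary has error at most $\delta$.

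If $W$ does this at $k'$, then the unitary polar factor of $\sum_ep_e(k)Wp'_e(k)$ does it for all $k$ near $k'$, and it still differs from $1$ by a compact operator. Finitely many such steps carry $W$ across the arc. At the far end, the mismatch with the chosen intertwiner is $e^{ih}$, where $h$ is compact, Hermitian and commutes with the $p'_e$ there. To remove it, multiply $W(k)$ on the right by $\exp[i\tau(k)\sum_ep'_e(k)hp'_e(k)]$, with $\tau$ rising from $0$ to $1$ along the arc. ∎

The proof of Theorem 1 now takes five steps.

i) *Flattening away from the edge.* With $H_0$ from (8) and $\Pi$ the projector onto $x\ge R$, put

$$
A=H^++\Pi(H_0-H)\Pi .
$$

This differs from $H^+$ by at most $\pi v/2M+2\delta$, and not at all on the first $R$ columns. It remains to approximate $A$ within $O(\delta)$.

The symbol of $A$ is $H_0$, so its essential spectrum is $\{a_j(k)\}$. Define $I_j$ and $G_j$ from these $a_j$. Outside the $I_j$, the operator $A(k)$ has only finitely many eigenvalues, and their number is bounded in $k$ by compactness.

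ii) *Copying the edge spectrum.* Parametrize $G_j(k)$ affinely by $f\in[0,1]$. List the eigenvalues of $A(k)$ in the open gap in increasing order, and pad the list with infinitely many zeros on the left and ones on the right.

Locally in $k$, this list can be labelled by continuous functions $f_s(k)$, $s\in\mathbb Z$: take the ordered eigenvalues in a slightly larger interval and clip them to the gap. Two such labellings differ by a constant shift of $s$. They therefore extend to all real $k$, with

$$
f_s(k+2\pi)=f_{s+C_j}(k), \tag{9}
$$

where $C_j$ is the net upward flow through the gap.

Suppose that $C_j\ne0$. By (9), each of $f_1,\dots,f_{|C_j|}$ passes from one end of the gap to the other within a bounded interval of $k$, and is constant outside it. The eigenvalues at momentum $k$ are exactly the values of these functions in $(0,1)$ at the points $k+2\pi l$, $l\in\mathbb Z$.

Translate the $|C_j|$ intervals by multiples of $2\pi$ so that they lie separated inside $(0,2\pi m)$, with one integer $m$ for all gaps. Define a loop on the oval (5), as a function of $K\in\mathbb R/2\pi m\mathbb Z$. On each interval it follows $f_s$ on the half $|\Lambda|\le1$. Between the intervals it returns along the half $|\Lambda|\ge1$, where there is no edge state.

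Suppose instead that $C_j=0$. Then we keep the point of the oval at a band edge. The $f_s$ are periodic, and only finitely many of them ever enter the open gap. Each of these becomes the dispersion of a chain in $D$. The ordered eigenvalues below $I_1$ and above $I_n$ are also put into $D$, after clipping at the band edge.

Let $J$ be the array designed from these loops, with $\kappa=K/m$. It has $m$ rungs per lattice constant, so the momentum $k$ comprises the $m$ values $K=k+2\pi l$. We give $D$ the extra chains and enough supercells of $mM$ columns, fill its remaining places (at least one) with the dispersion $a_1(k)$, and put $J^+$ on the rest of the half-plane. By construction, $B=D\oplus J^+$ has exactly the eigenvalues of $A$ outside the bands $I_j$, with the same multiplicities, at every $k$.

iii) *Matching the bulks.* Let $g_k$ be the continuous function that equals $a_j(k)$ on $I_j(k)$, is affine on each gap, and has slope one elsewhere. It moves energies by at most $\delta$. The operators $g(A)$ and $g(B)$ have finite spectra, and their symbols are $H_0$ and $g(J)$.

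In the $mM\times1$ supercell, both symbols have a bundle of rank $m$ at each energy $a_j(k)$. The flows of $A$ and $B$ through every gap agree, so by (b) these bundles have equal Chern numbers. By (a) there is a continuous unitary $V$ with $Vg(J)V^\dagger=H_0$. A phase on a line subbundle makes $\det V=1$. The difference $g(A)-V^+g(B)V^{+\dagger}$ is then compact.

iv) *Removing the relative indices.* For $E$ in the open gap $j$ and outside both spectra, define

$$
\nu_j=\operatorname{ind}\big(1_{A<E},\,V^+1_{B<E}V^{+\dagger}\big).
$$

This does not depend on $E$, because $A$ and $B$ have the same eigenvalues in the gap. It is locally constant in $k$, and hence constant. Below $I_1$ and above $I_n$ the corresponding index is zero, since there the projections, or their complements, have equal finite ranks.

Let $Z$ act as $e^{ir\theta}$ on a line subbundle of band $j$ of $g(J)$, as $e^{-ir\theta}$ on a line subbundle of band $j+1$, and as the identity elsewhere. It commutes with $g(J)$ and has determinant one.

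With $p=1_{B<E}$, replacing $V^+$ by $V^+Z^+$ changes the relative index by

$$
\operatorname{ind}(p,Z^+pZ^{+\dagger})=\operatorname{index}\big(pZ^{+\dagger}p+1-p\big).
$$

The symbol on the right has determinant $e^{-ir\theta}$ if $E$ lies in gap $j$, and determinant $1$ in every other gap. By (b), $\nu_j$ changes by $r$ and no other index changes. We can thus make every $\nu_j$ vanish.

The Lemma now applies to $V^{+\dagger}g(A)V^+$ and $g(B)$. It gives

$$
\|A-V^+W\,B\,W^\dagger V^{+\dagger}\|\le3\delta . \tag{10}
$$

v) *Finite range.* The family $W(k)-1$ is compact and continuous. Truncation followed by polar decomposition therefore approximates $W$ uniformly by a unitary loop acting on finitely many chains. We make its determinant one by multiplying it on the right by a phase on one chain of $D$. This phase commutes with $B$.

Both factors of $V^+W$ can now be approximated by circuits. Finally, we approximate $d_\alpha$, $t_\alpha$ and $D$ by trigonometric polynomials, keeping $t_\alpha>0$. This last step does not spoil exactness, because (2) holds for *every* array of the form (1). Theorem 1 follows.

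***Limits of the correspondence.*** For Theorem 3, put $\rho=1-\cos k$ and consider

$$
H=\sin q\,\sigma_x+\sin k\,\sigma_y+(2\rho-\cos q)\sigma_z+\rho\cos q\,\mathbb 1 . \tag{11}
$$

Write this as $\mathbf b\cdot\boldsymbol\sigma+\rho\cos q\,\mathbb 1$. Then

$$
|\mathbf b|^2-\rho^2\cos^2q\ge1-2\rho+2\rho^2\ge\tfrac12 ,
$$

so there is a gap at zero energy. The vector $\mathbf b$ points along $-\hat z$ only at the regular point $q=k=0$, so the Chern number is $\pm1$.

For $|k|<\pi/2$, define

$$
\zeta=\sqrt{1-\rho^2},\qquad u=(\sqrt{1+\rho},\,-i\sqrt{1-\rho})^T,\qquad u'=\sigma_xu .
$$

One has $\sigma_zu=\rho u+i\zeta u'$ and $\sigma_yu=-\zeta u+i\rho u'$. With $w=e^{iq}$, it follows that

$$
Hu=E(k)\,u-\frac{i}{2w}\Big[(1+\zeta)w^2-2\rho(\sin k+2\zeta)w-(1-\zeta)\Big]u',
$$

where

$$
E(k)=2(1-\cos k)^2-\sin k\,\sqrt{\cos k\,(2-\cos k)} . \tag{12}
$$

For small $k\ne0$, the two roots $w_1,w_2$ of the bracket are small and of opposite sign. Hence $\psi_x=(w_1^{x+1}-w_2^{x+1})u$ is an edge state of the plain restriction of $H$ to $x\ge0$. Its energy $E(k)\simeq-k$ crosses the gap.

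A finite ladder with exponentially decaying hopping has a Hermitian Bloch matrix that is analytic in real $k$. By Rellich's theorem [18], its eigenvalues can be labelled as analytic functions on the whole real line. If $E(k)$ were a ladder energy throughout some small interval, it would coincide with one of these functions on all of $(-\pi/2,\pi/2)$. This is impossible, because $E'(k)$ diverges at $\pi/2$.

The argument covers any number of legs and any density of rungs. It proves Theorem 3, and it shows that the error in (3) cannot in general be zero.

***Consequences for observation.*** Hügel and Paredes proposed detecting Hofstadter edge states by cutting the lattice into decoupled ladders [3]. The same test applies to $H'$ in the basis defined by $U$. The states (2) vanish on the links, so they remain eigenstates with the same energy when the couplings to the links are switched off.

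The original system follows $H'$ in a controlled way. If $\varepsilon$ is the right-hand side of (3), the two evolutions differ in norm by at most $\varepsilon|\tau|$ after a time $\tau$. These statements establish what is possible in principle. We have not bounded the depth of $U$, the hopping range along the legs, or the rung density $m$, and we claim an optimal width only for Theorem 2.

***Conclusion and outlook.*** The exact correspondence between ladders and edges, so far tied to special lattices, holds after a local change of basis on a dense set of edges of two-dimensional band Hamiltonians. A single chain between neighbouring ladders suffices for any Chern number. In the bulk the optimal worst-case error is $\pi v/2M$ to leading order, and in general the error cannot be made to vanish. It would be valuable to bound the circuit depth in terms of the accuracy. It also remains open whether a suitable finite-range termination can always make the correspondence exact while leaving the bulk untouched.
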